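\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\restrict}{\mathord{\upharpoonright}}

\begin{document}

\title{Tukey classes of points in homogeneous compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milovich asked whether every homogeneous compactum is flat, that is, whether its local bases must have the largest Tukey class that their cofinality allows. We give a negative answer in ZFC by constructing a homogeneous compactum with a local base order isomorphic to $\omega\times\omega_1$. Under PFA, this completes the list of Tukey classes of points in homogeneous compacta of character at most $\omega_1$. We also deduce that some homogeneous compactum of uncountable character has an $\omega^\omega$-base if and only if $\mathfrak b=\omega_1$.
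\end{abstract}

\maketitle

\section{Tukey classes of points}

\begin{definition}[Tukey~\cite{tukey}]
For directed sets $P$ and $Q$, write $P\leq_T Q$ if some map from $P$ to $Q$ takes unbounded sets to unbounded sets. Write $P\equiv_T Q$ if $P\leq_T Q$ and $Q\leq_T P$. The $\equiv_T$-classes are called Tukey classes. Products of directed sets are ordered coordinatewise, and $[\kappa]^{<\omega}$ is ordered by inclusion.
\end{definition}

For infinite $\kappa$, the class of $[\kappa]^{<\omega}$ is the largest among directed sets of cofinality at most $\kappa$. For $\kappa=\omega_1$, there may be very few others.

\begin{theorem}[Isbell~\cite{isbell}; Todor\v cevi\'c~\cite{todorcevic}]\label{THMfive}
The directed sets $1$, $\omega$, $\omega_1$, $\omega\times\omega_1$, and $[\omega_1]^{<\omega}$ lie in five different Tukey classes. Under PFA, every directed set of size at most $\omega_1$ lies in one of these classes.
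\end{theorem}

\begin{definition}
The Tukey class of a point in a space is the Tukey class of a local base at that point, ordered by $\supseteq$.
\end{definition}

Our starting point is the use of this invariant by Milovich~\cite{ultra}. It does not depend on the local base, it is preserved by homeomorphisms, and it can distinguish points that have the same character and $\pi$-character. The following example from that paper will be our building block.

\begin{example}\label{EXalphabet}
Let $A$ be the compact ordered space $\omega_1+1+\omega^{\mathrm{op}}$. We name its points as follows.
\[
0<1<\cdots<\xi<\cdots<\infty<\cdots<a_2<a_1<a_0\qquad(\xi<\omega_1)
\]
The point $\infty$ has Tukey class $\omega\times\omega_1$. Every other point of $A$ has a countable local base.
\end{example}

\section{Tukey classes and homogeneity}

\begin{definition}
A compactum is a compact Hausdorff space. A space is homogeneous if its autohomeomorphisms act transitively on it. A point is \emph{flat} if it is isolated or has Tukey class $[\kappa]^{<\omega}$, where $\kappa$ is its character. A space is flat if all its points are.
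\end{definition}

Equivalently, a point is flat if it has a local base each member of which is contained in only finitely many other members. In the language of~\cite{noeth}, its local Noetherian type is countable. By Theorem~\ref{THMfive}, a point of class $\omega\times\omega_1$ is not flat.

Milovich~\cite{noeth} showed that all the homogeneous compacta then known are flat, including the compact groups and all other homogeneous dyadic compacta, and asked whether every homogeneous compactum is. He also proved under GCH that the local Noetherian type of a homogeneous compactum is at most its cellularity. So, under GCH, ccc homogeneous compacta are flat. Milovich and Ridderbos~\cite{power} obtained further positive results for power homogeneous compacta.

The simplest candidates for a counterexample are products of regular cardinals. Some are ruled out in~\cite{rect}: for instance, there is no compactum all of whose points have class $\omega\times\omega_2$. That argument cannot exclude $\omega\times\omega_1$, which is the class of every point of $2^\omega\times2^{\omega_1}_{\mathrm{lex}}$. However, this product has points of different $\pi$-characters, so it is not homogeneous. See~\cite{pin} for more on the gap between having a single Tukey class and being homogeneous. To our knowledge, no non-flat homogeneous compactum has been constructed before, even with additional axioms.

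\begin{theorem}\label{THMmain}
There is a zero-dimensional homogeneous compactum in which every point has a local base that, ordered by $\supseteq$, is isomorphic to $\omega\times\omega_1$. In particular, not every homogeneous compactum is flat.
\end{theorem}

The plan is to form a tree out of copies of $A$ so that every node, like $\infty$, is approached from one direction of length $\omega_1$ and one of length $\omega$. This fails at the top of the tree, where only the $\omega_1$-direction is present. We therefore take one copy of the tree over each point of the Cantor set, and topologize the union so that a top node of one copy is a limit of lower nodes of nearby copies. The successors of those lower nodes supply the missing $\omega$-direction.

Several ingredients are borrowed. The sets $D_k$ below are an instance of the Milner--Rado decomposition~\cite{milnerrado}. The topology is a variant of Fedorchuk's resolutions~\cite{fedorchuk}; van Mill~\cite{vanmill} earlier used a resolution of the Cantor set to obtain a consistently homogeneous compactum with countable $\pi$-weight and uncountable character. Lemma~\ref{LEMglue} is in the spirit of Knaster and Reichbach~\cite{kr}, and Lemma~\ref{LEMabsorb} is the usual argument by infinite repetition. We prove everything about these that we need.

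\section{The space}

In this section and the next, arithmetic is ordinal arithmetic unless it concerns cardinal functions.

\begin{definition}
Set $\Omega_k=\omega_1^k$ for $k<\omega$, set $\Omega=\sup_k\Omega_k$, and set $\Lambda=\Omega\cdot\omega_1$. Each $p<\Lambda$ is uniquely of the form $\Omega\cdot\alpha+\xi$ with $\alpha<\omega_1$ and $\xi<\Omega$. For $k<\omega$, set
\[
D_k=\{\Omega\cdot\alpha+\xi:\alpha<\omega_1,\ \xi\leq\Omega_k\}.
\]
These sets increase with $k$, and their union is $D_\omega=\Lambda$.
\end{definition}

The phrase ``for large $k$'' will mean ``for some $N<\omega$ and all $k$ with $N\leq k\leq\omega$.''

\begin{definition}
A \emph{letter} is an element of $A\setminus\{\infty\}$. A \emph{node} is a sequence $t$ of letters, of length $|t|\leq\Lambda$, such that $t(p)\in\{a_n:n<\omega\}$ whenever $p<|t|$ and $\cf(p)=\omega_1$. Let $T$ be the set of nodes. We abbreviate $\cf(|t|)$ by $\cf(t)$, and call $t$ \emph{terminal} if $|t|=\Lambda$. For $k\leq\omega$, let $t^k$ be the composition of $t$ with the increasing enumeration of $D_k\cap|t|$. In particular, $t^\omega=t$.
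\end{definition}

\begin{lemma}\label{LEMarith}
Let $t,u\in T$ and $k\leq\omega$.
\begin{enumerate}
\item The sequence $t^k$ is a node. The map $t\mapsto t^k$ preserves $\subseteq$ and unions of chains. If $u\subsetneq t$ and $|u|\in D_k$, then $u^k\cat t(|u|)\subseteq t^k$.
\item If $k<\omega$, then $|t^k|\leq\Omega_{k+1}<\Omega$, and $|t^k|=\Omega_{k+1}$ for terminal $t$. If $|t|<\Omega$, then $t^k=t$ for large $k$.
\item If $\cf(t)\leq\omega$, then $\cf(t^k)\leq\omega$ for all $k$. If $\cf(t)=\omega_1$, then $\cf(t^k)=\omega_1$ for large $k$.
\item If $\cf(u)\leq\omega$, then $v\mapsto u\cat v$ is a bijection from $T$ onto the set of nodes extending $u$, and $(u\cat v)^k=u^k\cat v^k$ for large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k<\omega$ and $p=\Omega\cdot\alpha+\xi$, where $\alpha<\omega_1$ and $\xi<\Omega$. Then
\[
\otp(D_k\cap p)=(\Omega_k+1)\cdot\alpha+\min\{\xi,\Omega_k+1\}.
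\]
Both $\Omega\cdot\alpha$ and $(\Omega_k+1)\cdot\alpha$ have countable cofinality. Hence, if $\xi\leq\Omega_k$, then each of $p$ and $\otp(D_k\cap p)$ has cofinality $\omega_1$ exactly when $\xi$ does. If $\xi>\Omega_k$, then $\otp(D_k\cap p)$ is a successor. Also, $\otp(D_k)=(\Omega_k+1)\cdot\omega_1=\Omega_{k+1}$. These facts give (2) and (3) and show that $t^k$ is a node. The rest of (1) is immediate from the definition.

For (4), note that $|u|+\Lambda=\Lambda$, and that $\cf(|u|+p)=\omega_1$ if and only if $\cf(p)=\omega_1$. This gives the bijection. Write $|u|=\Omega\cdot\beta+\eta$ with $\eta<\Omega$. If $\eta<\Omega_k$, then $\eta+\Omega_k=\Omega_k$ and $\eta+\Omega=\Omega$, so $|u|+p\in D_k$ if and only if $p\in D_k$. For such $k$, we have $(u\cat v)^k=u^k\cat v^k$.
\end{proof}

Applying (1) to the longest common initial segment, we see that if $t$ and $u$ are incomparable, then so are $t^k$ and $u^k$ for large $k$.

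\begin{definition}
Let $C$ be the Cantor group $2^\omega$. For distinct $c,d\in C$, let $\Delta(c,d)$ be the least $k$ with $c(k)\neq d(k)$, and set $\Delta(c,c)=\omega$. For $N<\omega$, set $B_N(c)=\{d:\Delta(c,d)\geq N\}$.

Set $X=C\times T$ and let $\pi\colon X\to C$ be the projection. Given $c\in C$ and a nonterminal node $u$, define $e_u\colon T\to A$ and $E_{c,u}\colon X\to A$ by
\[
e_u(t)=\begin{cases}t(|u|)&\text{if }u\subsetneq t,\\ \infty&\text{otherwise,}\end{cases}
\qquad
E_{c,u}(d,t)=e_{u^{\Delta(c,d)}}(t).
\]
Give $X$ the coarsest topology making $\pi$ and all the maps $E_{c,u}$ continuous.
\end{definition}

We say that two maps on $X$ agree \emph{near $c$} if they agree on $\pi^{-1}[B_N(c)]$ for some $N<\omega$.

\begin{lemma}\label{LEMlocal}
The neighborhood filter of $\la c,t\ra$ is generated by preimages of open sets under $\pi$ and the maps $E_{c,u}$ with this same $c$. If $|w|<\Omega$, then $\la d,v\ra\mapsto e_w(v)$ is continuous on $X$.
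\end{lemma}
\begin{proof}
If $|w|<\Omega$, then $\la d,v\ra\mapsto e_w(v)$ agrees with $E_{c,w}$ near $c$, for every $c$, by Lemma~\ref{LEMarith}(2). This proves the second claim. If $c'\neq c$ and $w=u^{\Delta(c',c)}$, then $|w|<\Omega$, and $E_{c',u}$ agrees near $c$ with $\la d,v\ra\mapsto e_w(v)$, hence with $E_{c,w}$. This proves the first.
\end{proof}

\begin{lemma}\label{LEMcompact}
The space $X$ is a zero-dimensional compactum. For each $g\in C$, the translation $\la d,t\ra\mapsto\la d+g,t\ra$ is an autohomeomorphism of $X$.
\end{lemma}
\begin{proof}
If $u$ is the longest common initial segment of distinct nodes $t$ and $t'$, then $e_u(t)\neq e_u(t')$. Hence, $X$ embeds in the product of $C$ and a power of $A$, so it is Hausdorff and zero-dimensional. Translations preserve $\Delta$, so composing with one permutes the maps $E_{c,u}$. Thus, translations are homeomorphisms.

Let $\mathcal U$ be an ultrafilter on $X$. Set $c=\lim_{\mathcal U}\pi$ and, for nonterminal $u$, set $b_u=\lim_{\mathcal U}E_{c,u}$. If $\cf(u)=\omega_1$, then $b_u$ lies in the closed set $\{\infty\}\cup\{a_n:n<\omega\}$, by Lemma~\ref{LEMarith}(3). We may therefore define a node $t$ by the recursion $t(p)=b_{t\restrict p}$, stopping as soon as $p=\Lambda$ or $b_{t\restrict p}=\infty$. By Lemma~\ref{LEMlocal}, $\mathcal U$ converges to $\la c,t\ra$ provided that $b_u=e_u(t)$ for all nonterminal $u$.

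For $u\subseteq t$, this holds by construction. Suppose $u\not\subseteq t$, and let $v$ be the longest common initial segment of $u$ and $t$. Then $v\subsetneq u$ and $b_v=e_v(t)\neq u(|v|)$. So, $\mathcal U$-almost all $x$ satisfy $E_{c,v}(x)\neq u(|v|)$ and $|v|\in D_{\Delta(c,\pi(x))}$. By Lemma~\ref{LEMarith}(1), every such $x$ satisfies $E_{c,u}(x)=\infty$. Hence, $b_u=\infty=e_u(t)$.
\end{proof}

\begin{lemma}\label{LEMbase}
For each $c\in C$, the point $\la c,\emptyset\ra$ has a local base order isomorphic to $\omega\times\omega_1$.
\end{lemma}
\begin{proof}
The map $\varphi(d,t)=\la d,e_\emptyset(t)\ra$ is a continuous surjection from $X$ to $C\times A$, and $\la c,\emptyset\ra$ is the only preimage of $\la c,\infty\ra$. Since $\varphi$ is closed, the sets
\[
U_{n,\xi}=\varphi^{-1}\bigl[B_n(c)\times\{a\in A:\xi<a<a_n\}\bigr]\qquad(n<\omega,\ \xi<\omega_1)
\]
form a local base at $\la c,\emptyset\ra$. Since $\varphi$ is onto, $U_{m,\eta}\supseteq U_{n,\xi}$ if and only if $m\leq n$ and $\eta\leq\xi$.
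\end{proof}

Next, we show that $\pi$ has a continuous section through every point and that $X$ contains many copies of itself.

\begin{lemma}\label{LEMmaps}
Let $c\in C$ and $t,u\in T$, with $\cf(u)\leq\omega$.
\begin{enumerate}
\item The map $\sigma_{c,t}\colon C\to X$ given by $d\mapsto\la d,t^{\Delta(c,d)}\ra$ is continuous.
\item The map $\iota_{c,u}\colon\la d,v\ra\mapsto\la d,u^{\Delta(c,d)}\cat v\ra$ is a homeomorphism from $X$ onto $\{\la d,v\ra:v\supseteq u^{\Delta(c,d)}\}$.
\item If $|u|<\Omega$, then $\la d,v\ra\mapsto\la d,u\cat v\ra$ is an embedding of $X$ into $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By parts (3) and (4) of Lemma~\ref{LEMarith}, $\iota_{c,u}$ is a bijection onto the stated set. By compactness, only continuity is at issue. If $c'\neq c$ and $j=\Delta(c,c')$, then $\sigma_{c,t}$ agrees with $\sigma_{c',t^j}$ on a neighborhood of $c'$, and $\iota_{c,u}$ agrees with $\iota_{c',u^j}$ near $c'$. So, it suffices to check $\sigma_{c,t}$ at $c$ and $\iota_{c,u}$ at the points of $\pi^{-1}\{c\}$. By Lemma~\ref{LEMlocal}, we need only examine their compositions with $E_{c,w}$ for nonterminal $w$.

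Whether $w\subsetneq t$, or $t\subseteq w$, or $t$ and $w$ are incomparable, Lemma~\ref{LEMarith}(1) gives $e_{w^k}(t^k)=e_w(t)$ for large $k$. Thus, $E_{c,w}\circ\sigma_{c,t}$ is constant on a neighborhood of $c$.

Similarly, if $w\subsetneq u$ or $w$ and $u$ are incomparable, then $E_{c,w}\circ\iota_{c,u}$ agrees near $c$ with the constant $e_w(u)$. Otherwise, $w=u\cat w'$ for a nonterminal $w'$, and $E_{c,w}\circ\iota_{c,u}$ agrees with $E_{c,w'}$ near $c$ by Lemma~\ref{LEMarith}(4).

Finally, the map in (3) is injective and, for every $c$, agrees with $\iota_{c,u}$ near $c$.
\end{proof}

\section{Homogeneity}

Every subspace of $X$, and every topological sum of such subspaces, has a natural map to $C$, which we also call $\pi$. For two such spaces, write $Z\approx Z'$ if there is a homeomorphism between them that commutes with $\pi$. We write $\omega\times Z$ for the sum of countably many copies of $Z$.

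\begin{lemma}\label{LEMglue}
Let $Z$ and $Z'$ be compact spaces of the above kind. Let $\Sigma\subseteq Z$ and $\Sigma'\subseteq Z'$ be closed sets that $\pi$ maps bijectively onto the same subset of $C$. Suppose $f\colon Z\setminus\Sigma\to Z'\setminus\Sigma'$ is a homeomorphism and, for each $m<\omega$, we have $\Delta(\pi(z),\pi(f(z)))\geq m$ for all $z$ outside some compact subset of $Z\setminus\Sigma$. Then $f$ extends to a homeomorphism from $Z$ to $Z'$ that commutes with $\pi$ on $\Sigma$.
\end{lemma}
\begin{proof}
Extend $f$ by the homeomorphism $(\pi\restrict\Sigma')^{-1}\circ(\pi\restrict\Sigma)$. The result is a bijection, and it is continuous at each point of $Z\setminus\Sigma$. By compactness, it suffices to show that if a net $\la z_i\ra$ in $Z\setminus\Sigma$ converges to $z\in\Sigma$ and $f(z_i)\to z'$, then $z'=f(z)$. We have $z'\in\Sigma'$, since otherwise $z_i\to f^{-1}(z')\notin\Sigma$. The net eventually leaves each compact subset of $Z\setminus\Sigma$, so $\pi(z')=\pi(z)$. Hence, $z'=f(z)$.
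\end{proof}

The condition on $\Delta$ is automatic when $f$ commutes with $\pi$. We will use its full strength only for terminal nodes.

Fix $c\in C$ and $N<\omega$, and set $Y=\pi^{-1}[B_N(c)]$. Let $E_u$ and $\iota_u$ be the restrictions of $E_{c,u}$ and $\iota_{c,u}$ to $Y$. For each node $t$, set
\[
S_t=\{\la d,v\ra\in Y:v\supseteq t^{\Delta(c,d)}\},\qquad
\Sigma_t=\{\la d,v\ra\in Y:v=t^{\Delta(c,d)}\}.
\]
The following facts come from the definitions and Lemma~\ref{LEMmaps}.
\begin{itemize}
\item $\Sigma_t$ is compact, contains $\la c,t\ra$, and is mapped bijectively onto $B_N(c)$ by $\pi$.
\item If $\cf(u)\leq\omega$, then $\iota_u$ witnesses $Y\approx S_u$, maps $\Sigma_\emptyset$ onto $\Sigma_u$, and satisfies $E_u\circ\iota_u=E_\emptyset$.
\item If $u$ is nonterminal, then $S_u\setminus\Sigma_u=E_u^{-1}[A\setminus\{\infty\}]$ is open.
\item If $|u|\in D_N$, then $E_u^{-1}\{a_n\}=S_{u\cat a_n}$. This set is clopen and is $\approx Y$.
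\end{itemize}
Let $W$ be the open set $\{y\in Y:E_\emptyset(y)<\infty\}=\bigcup_{\xi<\omega_1}S_{\la\xi\ra}$. Taking $u=\emptyset$ in the last fact, we obtain
\begin{equation}\label{EQroot}
Y\setminus\Sigma_\emptyset\approx W\oplus(\omega\times Y).
\end{equation}
We will compare each $Y\setminus\Sigma_t$ with this space.

\begin{lemma}\label{LEMabsorb}
Let $Q$ be a clopen subset of $Y$ and let $K$ be a clopen subset of $A$ with $\infty\notin K$.
\begin{enumerate}
\item $Y\oplus Q\approx Y$.
\item If $Q$ has a clopen subset $H\approx Y$, then $Q\approx Y$.
\item $Y\setminus E_\emptyset^{-1}[K]\approx Y$, by a map that fixes $\Sigma_\emptyset$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\omega\times Y\approx(\omega\times Q)\oplus(\omega\times(Y\setminus Q))$, we have $(\omega\times Y)\oplus Q\approx\omega\times Y$. By~\eqref{EQroot}, it follows that $(Y\setminus\Sigma_\emptyset)\oplus Q\approx Y\setminus\Sigma_\emptyset$. Now Lemma~\ref{LEMglue} gives (1). For (2), apply (1) to $Q\setminus H$. For (3), choose $a_n\notin K$ and set $H=E_\emptyset^{-1}\{a_n\}$. By (2), $H\approx H\cup E_\emptyset^{-1}[K]$. Extend a witness to this by the identity.
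\end{proof}

The next lemma says that an $\omega_1$-direction along a branch of the tree is indistinguishable from the $\omega_1$-direction of $A$.

\begin{lemma}\label{LEMray}
Let $t\in T$. Suppose $|t|$ is the supremum of a continuous, strictly increasing sequence $\la\delta_\alpha\ra_{\alpha<\omega_1}$ of elements of $D_N$, each of countable cofinality. Then $S_t$ is closed and $Y\setminus S_t\approx W$.
\end{lemma}
\begin{proof}
Set $u_\alpha=t\restrict\delta_\alpha$. Choose a clopen $K_\alpha\subseteq A$ that contains $t(\delta_\alpha)$ but not $\infty$, and let $G_\alpha$ be the clopen set $E_{u_\alpha}^{-1}[K_\alpha]$. By Lemma~\ref{LEMarith}(1), we have $S_{u_\beta}\subseteq G_\alpha\subseteq S_{u_\alpha}$ whenever $\alpha<\beta$. By the same lemma, $\bigcap_{\beta<\alpha}G_\beta=S_{u_\alpha}$ for limit $\alpha$, and $\bigcap_{\beta<\omega_1}G_\beta=S_t$. Thus, $S_t$ is closed, and $Y\setminus S_t$ is partitioned into the compact sets
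\[
P_\alpha=\Bigl(Y\cap\bigcap_{\beta<\alpha}G_\beta\Bigr)\setminus G_\alpha\qquad(\alpha<\omega_1).
\]
Let $\rho\colon Y\setminus S_t\to\omega_1$ take the value $\alpha$ on $P_\alpha$. The preimage of $[0,\alpha]$ is the clopen set $Y\setminus G_\alpha$, so $\rho$ is continuous.

We choose a witness $f_\alpha$ to $P_\alpha\approx S_{\la\alpha\ra}$ for each $\alpha$. If $\alpha$ is zero or a successor, then $P_\alpha$ is clopen and contains $E_{u_\alpha}^{-1}\{a_n\}$ for any $a_n\notin K_\alpha$. So, $P_\alpha\approx Y\approx S_{\la\alpha\ra}$ by Lemma~\ref{LEMabsorb}(2). If $\alpha$ is a limit, then $P_\alpha=\iota_{u_\alpha}\bigl[Y\setminus E_\emptyset^{-1}[K_\alpha]\bigr]$. In this case, Lemma~\ref{LEMabsorb}(3) yields an $f_\alpha$ that maps $\Sigma_{u_\alpha}$ onto $\Sigma_{\la\alpha\ra}$.

Set $f=\bigcup_\alpha f_\alpha$. Then $f$ is a bijection from $Y\setminus S_t$ to $W$ with $\pi\circ f=\pi$ and $E_\emptyset\circ f=\rho$. For each $\gamma<\omega_1$, it maps the compact open set $Y\setminus G_\gamma$ onto the compact open set $E_\emptyset^{-1}[[0,\gamma]]$. It therefore suffices to show that each $f\restrict(Y\setminus G_\gamma)$ has a closed graph.

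Suppose $z_i\to z$ in $Y\setminus G_\gamma$ and $f(z_i)\to z'$. Set $\alpha=\rho(z)$. By continuity, $\pi(z')=\pi(z)$ and $E_\emptyset(z')=\alpha$, so $z'\in S_{\la\alpha\ra}$. If $z_i\in P_\alpha$ for cofinally many $i$, then $z'=f_\alpha(z)$. Otherwise, $z$ is not interior to $P_\alpha$ and $z'$ is not interior to $S_{\la\alpha\ra}$. In particular, $\alpha$ is a limit. Since $P_\alpha\setminus\Sigma_{u_\alpha}$ and $S_{\la\alpha\ra}\setminus\Sigma_{\la\alpha\ra}$ are open, we have $z\in\Sigma_{u_\alpha}$ and $z'\in\Sigma_{\la\alpha\ra}$. Then $f(z)$ and $z'$ are points of $\Sigma_{\la\alpha\ra}$ with the same projection, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain}]
By Lemmas~\ref{LEMcompact} and~\ref{LEMbase}, it suffices to find, for each $\la c,t\ra\in X$, an autohomeomorphism of $X$ taking $\la c,\emptyset\ra$ to $\la c,t\ra$. We will choose $N$ and find a homeomorphism from $Y\setminus\Sigma_\emptyset$ to $Y\setminus\Sigma_t$ satisfying the hypothesis of Lemma~\ref{LEMglue}. Its extension to $Y$ takes $\la c,\emptyset\ra$ to $\la c,t\ra$, and extends to $X$ by the identity because $Y$ is clopen. For $k\leq\omega$, set
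\[
Z_k=\{\la d,v\ra\in X:\Delta(c,d)=k\}.
\]
Each $Z_k$ is closed, and it is open if $k<\omega$.

\emph{Case 1: $\cf(t)\leq\omega$.} Take $N=0$. We claim that the open set $Y\setminus S_t$ is an $F_\sigma$. Fix $k\leq\omega$. By Lemma~\ref{LEMarith}(3), $|t^k|$ has a countable cofinal subset $I$. A point $\la d,v\ra$ of $Z_k$ lies in $S_t$ if and only if $e_{t^k\restrict p}(v)=t^k(p)$ for all $p\in I$. Each map $\la d,v\ra\mapsto e_{t^k\restrict p}(v)$ is continuous on $Z_k$: for finite $k$ this is Lemma~\ref{LEMlocal}, and for $k=\omega$ the map is a restriction of $E_{t\restrict p}$. Every letter is a $G_\delta$ point of $A$, so $Z_k\setminus S_t$ is an $F_\sigma$. The claim follows.

By compactness and zero-dimensionality, $Y\setminus S_t$ is a disjoint union of clopen sets $Q_n$, $n<\omega$, some possibly empty. Also, $S_t\setminus\Sigma_t$ is open and is $\approx Y\setminus\Sigma_\emptyset$. By~\eqref{EQroot} and Lemma~\ref{LEMabsorb}(1),
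\[
Y\setminus\Sigma_t\approx W\oplus\bigoplus_{n<\omega}(Y\oplus Q_n)\approx W\oplus(\omega\times Y)\approx Y\setminus\Sigma_\emptyset.
\]

\emph{Case 2: $\cf(t)=\omega_1$ and $t$ is nonterminal.} Write $|t|=\Omega\cdot\beta+\eta$ with $\eta<\Omega$; then $\cf(\eta)=\omega_1$. Choose $N$ such that $\eta\leq\Omega_N$ and $\cf(t^k)=\omega_1$ for all $k\geq N$. The interval $[\Omega\cdot\beta,|t|]$ is contained in $D_N$, so Lemma~\ref{LEMray} applies and $Y\setminus S_t\approx W$. For $k\geq N$, only the letters $a_n$ can follow $t^k$ in a node. Hence,
\[
S_t\setminus\Sigma_t=\bigcup_{n<\omega}E_t^{-1}\{a_n\}\approx\omega\times Y.
\]
Again $Y\setminus\Sigma_t\approx W\oplus(\omega\times Y)\approx Y\setminus\Sigma_\emptyset$.

\emph{Case 3: $t$ is terminal.} Take $N=0$, so that $Y=X$. Lemma~\ref{LEMray}, with $\delta_\alpha=\Omega\cdot\alpha$, gives $X\setminus S_t\approx W$. The set $S_t\setminus\Sigma_t$ misses $Z_\omega$ because $t$ has no proper extension. For $k<\omega$, the node $t^k$ has length $\Omega_{k+1}$, which has cofinality $\omega_1$. Therefore, $S_t\setminus\Sigma_t$ is the disjoint union of the sets
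\[
L_{k,n}=\{\la d,v\ra\in Z_k:e_{t^k}(v)=a_n\}\qquad(k,n<\omega).
\]
These are clopen by Lemma~\ref{LEMlocal}. Applying Lemma~\ref{LEMmaps}(3) to $t^k\cat a_n$ gives $L_{k,n}\approx Z_k$. Thus,
\begin{equation}\label{EQtop}
X\setminus\Sigma_t\approx W\oplus\bigl(\omega\times(X\setminus Z_\omega)\bigr).
\end{equation}

It remains to remove the copies of $Z_\omega$ from~\eqref{EQroot}. Let $\tau_n$ be the translation of $X$ that changes coordinate $n$ of the Cantor set and no other. It maps the clopen set $\bigcup_{n<k\leq\omega}Z_k$ onto $Z_n$. Define $g\colon\omega\times X\to\omega\times(X\setminus Z_\omega)$ by
\[
g(n,x)=\begin{cases}
\la n-k+1,\,x\ra&\text{if }x\in Z_k\text{ and }k\leq n,\\
\la 0,\,\tau_n(x)\ra&\text{if }x\in Z_k\text{ and }n<k\leq\omega.
\end{cases}
\]
The first clause maps the sets $\{n\}\times Z_k$ with $k\leq n$ onto the sets $\{j\}\times Z_k$ with $j\geq1$, each exactly once. The second maps the rest of $\{n\}\times X$ onto $\{0\}\times Z_n$. All these pieces are clopen, so $g$ is a homeomorphism. Moreover, outside the compact set $\{0,\dots,m-1\}\times X$, the map $g$ does not change the first $m$ coordinates of the projection to $C$. Through~\eqref{EQroot} and~\eqref{EQtop}, the sum of $g$ and the identity of $W$ is a homeomorphism from $X\setminus\Sigma_\emptyset$ to $X\setminus\Sigma_t$ satisfying the hypothesis of Lemma~\ref{LEMglue}.
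\end{proof}

We can now say which of the classes in Theorem~\ref{THMfive} occur in homogeneous compacta.

\begin{corollary}
Each of $1$, $\omega$, $\omega\times\omega_1$, and $[\omega_1]^{<\omega}$ is the Tukey class of the points of some homogeneous compactum, and $\omega_1$ is not. Under PFA, these four are exactly the Tukey classes of points in homogeneous compacta of character at most $\omega_1$.
\end{corollary}
\begin{proof}
The four examples are a singleton, the Cantor set, $X$, and the Cantor cube of weight $\omega_1$. If every point of a compactum had class $\omega_1$, then the space would be infinite and all its $G_\delta$ sets would be open. A countably infinite subset would then be closed and discrete, which is impossible. The last claim follows from Theorem~\ref{THMfive}.
\end{proof}

\begin{definition}
A space has an $\omega^\omega$-base if every point has a local base $\{V_f:f\in\omega^\omega\}$ such that $V_f\supseteq V_g$ whenever $f\leq g$ pointwise. Here $\omega^\omega$ is the set of functions from $\omega$ to $\omega$. Let $\mathfrak b$ be the least size of a subset of $\omega^\omega$ unbounded under eventual domination $\leq^*$.
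\end{definition}

\begin{corollary}
There is a homogeneous compactum that has an $\omega^\omega$-base but is not first countable if and only if $\mathfrak b=\omega_1$.
\end{corollary}
\begin{proof}
Dow and Feng~\cite{dowfeng} proved that if $\omega_1<\mathfrak b$, then every compactum with an $\omega^\omega$-base is first countable. Conversely, let $\{h_\alpha:\alpha<\omega_1\}$ be $\leq^*$-unbounded. The map $f\mapsto\la f(0),\min\{\alpha:h_\alpha\not\leq^*f\}\ra$ from $\omega^\omega$ to $\omega\times\omega_1$ is monotone. Its range is cofinal because countable sets are $\leq^*$-bounded. By Theorem~\ref{THMmain}, $X$ has an $\omega^\omega$-base.
\end{proof}

Although its local bases are small, $X$ is as large as a compactum of character $\omega_1$ can be.

\begin{proposition}
The space $X$ has countable $\pi$-character. Its cellularity and cardinality both equal $2^{\aleph_1}$.
\end{proposition}
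\begin{proof}
By the proof of Lemma~\ref{LEMbase}, the sets $\varphi^{-1}[B_n(c)\times\{a_n\}]$ form a local $\pi$-base at $\la c,\emptyset\ra$, and $X$ is homogeneous. As $w$ ranges over the $2^{\aleph_1}$ nodes of length $\omega_1$, the sets $\{\la d,v\ra:e_w(v)=a_0\}$ are nonempty, clopen, and pairwise disjoint. Finally, $|X|\leq2^{\aleph_1}$ because $A$ and $\Lambda$ have size $\aleph_1$.
\end{proof}

\section{Questions}

\begin{question}
Is there a homogeneous compactum whose points have Tukey class $\omega\times\omega_1\times\omega_2$? Our Case 3 restores a missing direction of length $\omega$ by cutting it into clopen pieces. A missing direction of length $\omega_1$ cannot be cut up in this way.
\end{question}

\begin{question}
Are there arbitrarily large $\kappa$ such that $[\kappa]^{<\omega}\times\kappa^+$ is the Tukey class of the points of a homogeneous compactum?
\end{question}

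\begin{question}
Is it consistent that some ccc homogeneous compactum is not flat? By~\cite{noeth}, GCH would have to fail.
\end{question}

\begin{question}
Does CH imply that some homogeneous compactum has points of Tukey class $\omega^\omega$?
\end{question}

\end{document}
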